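# Line intensities of the *Kushi*-comb radiation of oscillating two-color soliton molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillating two-color soliton molecule emits a comb of dispersive waves. Phase matching locates the lines once the oscillation period has been measured, but it does not give their strength. Here we determine the line amplitudes of long, symmetric molecules from the propagation equation alone. The emission is driven by third-order dispersion, which has opposite signs at the two colors. For all but finitely many molecule orders $3/2<N<5/2$, we prove that the amplitudes are uniquely determined, that they decrease at least geometrically along the comb, and that the first one does not vanish. It follows that the full equation has no radiationless, symmetric, oscillating molecule nearby. For weak oscillations we prove that the comb builds up from a localized input pulse at the predicted rate, and we enclose the coefficient of the first line. An adiabatic balance based on these rates predicts that the molecule contracts and that its oscillation decays as $z^{-1/3}$.

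## 1. Introduction

A pulse that breathes during propagation acts as a periodic source of dispersive waves. In fiber optics this produces multi-peaked spectra, for example for higher-order solitons [1] and in dispersion-oscillating fibers [2].

Two-color soliton molecules consist of two subpulses in separate domains of anomalous dispersion, bound by cross-phase modulation [3]. Long molecules have a common envelope that obeys the integrable nonlinear Schrödinger equation (NSE) [4, 5], and such pulse compounds have been observed in a laser [6]. Melchert *et al.* [7] showed that raising the input amplitude by a factor $N$ makes the molecule oscillate and emit a *Kushi*-comb-like spectrum. They located the lines by phase matching, with the period taken from simulations. The underlying theory [8] and the later review [9] also give only line positions. Reference [8] notes that some phase-matched lines are not seen in its simulations.

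Radiation rates are known in related settings. These include internal modes of scalar and vector solitons [10, 11], perturbed two-soliton states of a single NSE [12], and linear waves in breathing potentials [13]. That a nonzero coupling to the continuum destroys periodic states is also a classical idea [14, 15]. For the two-color molecule, the radiation obeys a non-integrable equation with $z$-periodic coefficients, so its coupling cannot be read off from inverse scattering.

Here we supply the missing amplitudes. Section 2 derives the equation for the radiation. Section 3 gives the emission spectrum, excludes radiationless oscillations, and discusses the decay of the molecule. Section 4 concludes, and the appendices contain the proofs.

## 2. Methods

**Propagation model.** We use the model of Ref. [7] on the whole time axis,

$$
i\partial_zA=\Big(\frac{\beta_2}{2}\partial_t^2-\frac{\beta_4}{24}\partial_t^4\Big)A-\gamma|A|^2A,\qquad \beta_2,\gamma>0>\beta_4. \tag{1}
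$$

Its propagation constant $\beta(\Omega)=\beta_2\Omega^2/2+\beta_4\Omega^4/24$ is maximal at $\pm\Omega_0$, where $\Omega_0^2=6\beta_2/|\beta_4|$. For a pulse of duration $t_0$, set

$$
z_0=\frac{t_0^2}{2\beta_2},\quad \zeta=\frac{z}{2z_0},\quad \tau=\frac t{t_0},\quad \epsilon=\frac1{\Omega_0t_0},\quad A=\sqrt{\frac{2\beta_2}{3\gamma t_0^2}}\,e^{i\beta(\Omega_0)z}\psi .
$$

Equation (1) then becomes, exactly,

$$
i\partial_\zeta\psi-D\psi+\tfrac23|\psi|^2\psi=0,\qquad D=\tfrac{\epsilon^2}{4}(\partial_\tau^2+\epsilon^{-2})^2. \tag{2}
$$

The simulations of Ref. [7] have $\epsilon=0.068$ and $0.034$. Below, primes denote $\partial_\tau$, and $P=-i\partial_\tau$, $s=\operatorname{sech}\tau$, $T=\tanh\tau$.

**Oscillating molecule.** On the envelope of a carrier $e^{\pm i\tau/\epsilon}$, the operator $D$ acts as $P^2\pm\epsilon P^3+\epsilon^2P^4/4$. At leading order, $\psi=2q\cos(\tau/\epsilon)$ with [4]

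$$
i\partial_\zeta q+q''+2|q|^2q=0. \tag{3}
$$

A molecule of order $N$ is launched with $q=N\operatorname{sech}\tau$. For $3/2<N<5/2$ this pulse contains two solitons, of amplitudes $\eta_1=2N-1$ and $\eta_2=2N-3$ [16]. Their even bound state is

$$
q=\frac{K\big[\eta_1\cosh(\eta_2\tau)e^{i\eta_1^2\zeta}+\eta_2\cosh(\eta_1\tau)e^{i\eta_2^2\zeta}\big]}
{\frac12(\eta_1-\eta_2)^2\cosh[(\eta_1+\eta_2)\tau]+\frac12(\eta_1+\eta_2)^2\cosh[(\eta_1-\eta_2)\tau]+2\eta_1\eta_2\cos K\zeta}, \tag{4}
$$

where $K=\eta_1^2-\eta_2^2$. For $N=2$ this is the entire input pulse. Other orders also shed a dispersive transient, which we leave out. From now on $q$ denotes Eq. (4), and

$$
\eta=\eta_2/\eta_1\in(0,\tfrac12],\qquad \theta=K\zeta,\qquad q=e^{i\eta_1^2\zeta}Q(\theta,\tau).
$$

**First-order field.** Let $\psi(0,\tau)=2q(0,\tau)\cos(\tau/\epsilon)$. Appendix A shows that, in $L^2$ and on every bounded $\zeta$-interval,

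$$
\psi=2q\cos(\tau/\epsilon)-2\epsilon w\sin(\tau/\epsilon)+O(\epsilon^2). \tag{5}
$$

Here $w$ is odd in $\tau$, vanishes at $\zeta=0$, and solves

$$
\mathcal Lw\equiv i\partial_\zeta w+w''+\tfrac43|q|^2w+\tfrac23q^2\bar w=q'''. \tag{6}
$$

Thus third-order dispersion drives the *difference* of the two subpulse envelopes. Because $w$ is odd, we work on $\tau>0$ with $w=0$ at $\tau=0$.

**Outgoing response.** The steady response has the form $w=\sum_{m\in\mathbb Z}w_m(\tau)e^{-iE_m\zeta}$, with

$$
E_m=k_m^2=mK-\eta_2^2 .
$$

Exactly the harmonics $m\ge1$ propagate. Let $G$ be the outgoing inverse of $-i\partial_\zeta-\partial_\tau^2$. On a harmonic $e^{-iE\zeta}$ it has the kernel

$$
g_E(\tau,\sigma)=\frac12\int_{|\tau-\sigma|}^{\tau+\sigma}e^{iky}\,dy,\qquad k=\sqrt{E+i0}. \tag{7}
$$

Put $U=\bar qw$ and $JU=(4U+2\bar U)/3$. An outgoing solution of Eq. (6) is $w=GF$, where

$$
F=qJU-q''',\qquad (1-B)U=-\bar q\,Gq''',\qquad B=\bar q\,G\,qJ. \tag{8}
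$$

The real-linear operator $B$ acts on square-integrable functions that are periodic in $\theta$. For $m\ge1$ and $\tau\to\infty$ we have $w_m\sim a_me^{ik_m\tau}$, where

$$
a_m=\frac1{k_m}\int_0^\infty\sin(k_m\tau)\,F_m(\tau)\,d\tau \tag{9}
$$

and $F_m$ is the $m$-th harmonic of $F$.

## 3. Results

### 3.1. Emission spectrum

**Line positions.** Each $m\ge1$ gives four lines. At leading order they lie at

$$
\Omega=\pm\Omega_0\pm k_m/t_0,\qquad k_m^2=8(N-1)m-(2N-3)^2 . \tag{10}
$$

This is the phase-matching condition of Ref. [7], evaluated with the wavenumber and the period $\Lambda=\pi z_0/[2(N-1)]$ of the known state (4). For $N=1.65$ this period is $2.42z_0$, compared with $2.23z_0$ reported in Ref. [7] at $\epsilon=0.068$.

**Line amplitudes.** The strength of the first line involves the parameter-free system

$$
\begin{aligned}
f_1''+(n-1)f_1+\tfrac23s^2(2f_1+f_2)&=0,\\
f_2''-(n+1)f_2+\tfrac23s^2(2f_2+f_1)&=0,
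\end{aligned} \tag{11}
$$

with $f_1(0)=f_2(0)=f_2(\infty)=0$. Let $(h_1,h_2)$ be its real solution for $n=1$ with $h_1'(\infty)=1$. Let $(\varphi_1,\varphi_2)$ be a nonzero real solution for $n=2$, and let $\alpha$ be the amplitude of the sinusoid that $\varphi_1$ approaches at infinity. Define

$$
\begin{gathered}
\Gamma_1=(s-2s^3)h_1+(s-s^3)h_2,\qquad \Gamma_2=(s-2s^3)h_2-s^3h_1,\\
I=\int_0^\infty(\varphi_1\Gamma_1+\varphi_2\Gamma_2)\,d\tau .
\end{gathered} \tag{12}
$$

**Result 1.** *There is a finite set $\Sigma$ such that the following hold for $\eta\in(0,\frac12]\setminus\Sigma$.*

1. *The operator $1-B$ is invertible, so Eqs. (8) and (9) determine all amplitudes uniquely.*
2. *For every $r>\eta$ there is a constant $C_r$ with $|a_m|\le C_r\,r^m$.*
3. *The amplitude $a_1$ is nonzero.*

*Moreover, as $\eta\to0$,*

$$
|a_1|=c\,\eta_2^2\,[1+o(1)],\qquad c=\frac{2|I|}{3\alpha},\qquad 0.14<c<0.31 . \tag{13}
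$$

The proof is in Appendices B–D. The trial functions that yield the enclosure give the estimate $c\approx0.22$.

Statement 2 bounds the outline of the comb. Asymptotically, the intensity drops by at least $20\log_{10}(1/\eta)$ dB per tooth. This expression equals 17.7 dB at $N=1.65$ and 9.5 dB at $N=2$.

**Build-up of the comb.** For weak oscillations, these amplitudes are attained from a localized input pulse. Take the solution of Eq. (2) described by Eq. (5). Choose a window of fixed scaled width around one of the four lines of order $m$, excluding all other lines. Let $\mathcal E(\zeta)$ be the energy (squared $L^2$ norm) of $\psi-2q\cos(\tau/\epsilon)$ in that window.

**Result 2.** *For all sufficiently small $\eta>0$, every $m\ge1$, and each of the four lines,*

$$
\lim_{\zeta\to\infty}\lim_{\epsilon\to0}\frac{\mathcal E(\zeta)}{\epsilon^2\zeta}=2k_m|a_m|^2 . \tag{14}
$$

The proof is in Appendix E. The four lines are therefore fed at the same leading-order rate,

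$$
\mathcal P_m=2\epsilon^2k_m|a_m|^2,\qquad \mathcal P_1\simeq\frac{2c^2(2N-1)(2N-3)^4}{(\Omega_0t_0)^2}\quad(N\to\tfrac32). \tag{15}
$$

The rate falls only as the inverse square of the frequency gap. Ordinary Cherenkov radiation, by contrast, is exponentially weak for long pulses.

### 3.2. Absence of radiationless oscillations

A small change of the pulse shape or period might conceivably cancel the emission. The next result excludes this for the full equation (2). Solutions are understood to be continuous in $\zeta$ with values in $H^2$. We measure distances by

$$
\|f\|_*^2=\int_0^{2\pi}\!\!\int_{\mathbb R}(1+\tau^2)\big(|f|^2+|\partial_\theta f|^2\big)\,d\tau\,d\theta .
$$

**Result 3.** *Fix $\eta_1,\eta_2$ with $\eta\in(0,\frac12]\setminus\Sigma$. There is a $\delta>0$ such that, for $0<\epsilon<\delta$, Eq. (2) has no solution $\psi=e^{i\kappa\zeta}\Psi(\tilde K\zeta,\tau)$ with $\Psi$ even in $\tau$, $2\pi$-periodic in its first argument, and*

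$$
|\kappa-\eta_1^2|+|\tilde K-K|+\|\Psi-2Q\cos(\tau/\epsilon)\|_*<\delta . \tag{16}
$$

The proof is in Appendix F. The excluded neighborhood does not shrink as $\epsilon\to0$, although the limiting envelope equation is integrable.

### 3.3. Radiative decay of the oscillation

**Balance equations.** This subsection uses the adiabatic approximation, which we do not prove. We assume that the molecule keeps the form (4), with slowly varying $\eta_{1,2}$, and emits at the rates $\mathcal P_m$.

At leading order, the energy and Hamiltonian of the molecule are

$$
\int|\psi|^2d\tau=4(\eta_1+\eta_2),\qquad \int\big(\bar\psi D\psi-\tfrac13|\psi|^4\big)d\tau=-\tfrac43(\eta_1^3+\eta_2^3).
$$

A wave of order $m$ carries a Hamiltonian $k_m^2$ per unit energy. With dots denoting $d/d\zeta$, the two conservation laws give

$$
\dot\eta_1+\dot\eta_2=-\sum_m\mathcal P_m,\qquad \eta_1^2\dot\eta_1+\eta_2^2\dot\eta_2=\sum_mk_m^2\mathcal P_m .
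$$

Since $k_m^2=mK-\eta_2^2$, these reduce to the Manley–Rowe relations

$$
\dot\eta_1=\sum_{m\ge1}m\,\mathcal P_m,\qquad \dot\eta_2=-\sum_{m\ge1}(m+1)\,\mathcal P_m . \tag{17}
$$

At least half of the energy lost by the weak soliton goes to the strong one. This is the two-color counterpart of the internal friction between solitons studied in Ref. [12]. The molecule contracts and its period decreases. Both trends were reported for $N=2$ in Ref. [7], although that pulse is too short for a quantitative comparison.

**Decay law.** For a weak oscillation we keep only the first line. Then $\dot\eta_2=-4c^2\epsilon^2\eta_1\eta_2^4$ with $\eta_1$ nearly constant, so

$$
\eta_2(z)=\eta_2(0)\Big[1+6c^2\epsilon^2\eta_1\eta_2(0)^3\,\frac z{z_0}\Big]^{-1/3}. \tag{18}
$$

The central amplitude $|q(\zeta,0)|$ varies between $\eta_1-\eta_2$ and $\eta_1+\eta_2$, so Eq. (18) describes the modulation depth. It should apply for $\epsilon^2\ll\eta\ll1$. The exponent differs from the $-1/2$ of an internal mode [10] because the weak soliton broadens as it decays, which makes its energy linear in its amplitude.

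## 4. Summary and conclusions

We have extended the theory of the *Kushi* comb from line positions to line intensities, with no input from simulations. The amplitudes follow from one linear integral equation and fall off at least geometrically. The first line grows as $(2N-3)^4/(\Omega_0t_0)^2$ near $N=3/2$. Outside a finite set of orders, no small symmetric deformation of the molecule removes the emission.

Results 1–3 concern long, symmetric molecules. We have not shown that $\Sigma$ is empty or that every higher tooth is nonzero, and the range of $\eta$ in Result 2 is not explicit. The decay law also relies on the adiabatic approximation. Intensities for the asymmetric molecules of Ref. [7] remain to be found.

## Appendix A. Validity of the first-order field

We use the standard residual argument for cubic equations [17]. Put $u=q+i\epsilon w$ and $v=q-i\epsilon w$. All their derivatives are bounded in $L^2$ on bounded $\zeta$-intervals. Consider

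$$
\psi_a=ue^{i\tau/\epsilon}+ve^{-i\tau/\epsilon}+\tfrac23(1+D)^{-1}\big(u^2\bar ve^{3i\tau/\epsilon}+v^2\bar ue^{-3i\tau/\epsilon}\big).
$$

Use the algebra norm $\|\hat f\|_{L^1}+\|\hat f\|_{L^2}$, which is unchanged by the carriers and by $e^{-iD\zeta}$. The symbol of $D$ is of order $\epsilon^{-2}$ near $\pm3/\epsilon$. Hence the last term of $\psi_a$ and its $\zeta$-derivative are $O(\epsilon^2)$. This term cancels the third harmonics in Eq. (2) up to $O(\epsilon^2)$.

The remaining coefficient of $e^{i\tau/\epsilon}$ is

$$
i\partial_\zeta u+u''-i\epsilon u'''+\tfrac23(|u|^2+2|v|^2)u+O(\epsilon^2)=i\epsilon(\mathcal Lw-q''')+O(\epsilon^2).
$$

For $e^{-i\tau/\epsilon}$ the first-order term has the opposite sign. The residual is therefore $O(\epsilon^2)$, as is the initial error. Duhamel's formula and Gronwall's inequality give Eq. (5).

## Appendix B. Solvability and outline of the comb

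By scaling, we set $\eta_1=1$ in Appendices B–F unless stated otherwise. Unlabeled norms are $L^2$ norms or operator norms on $L^2$.

**Basic bounds.** For $\operatorname{Im}E\ge0$, Eq. (7) gives $|g_E|\le\min(\tau,\sigma,1/|k|)$. If $\operatorname{Re}E\le-1$, it also gives $|g_E|\le g_{-1}$. Hence, for multiplication operators $f_1,f_2$,

$$
\|f_1Gf_2\|\le[f_1][f_2],\qquad [f]^2=\int_0^\infty(1+\tau)\sup_\zeta|f|^2\,d\tau. \tag{B1}
$$

For $\nu\ge0$, the positive function $Ts^\nu$ solves $-f''+\nu^2f=(\nu+1)(\nu+2)s^2f$. Therefore

$$
\|f'\|^2+\nu^2\|f\|^2\ge(\nu+1)(\nu+2)\|sf\|^2\qquad\text{if }f(0)=0. \tag{B2}
$$

It follows that $\|sg_Es\|\le\frac12$ always, and that $\|sg_Es\|\le\frac16$ if $\operatorname{Re}E\le-1$.

**Weak oscillations.** Define $q_1=e^{i\zeta}s$, $q_2=\eta e^{i\eta^2\zeta}\operatorname{sech}\eta\tau$, and $B_j=\bar q_jGq_jJ$. The operator $B_1$ couples only the frequencies $\pm\omega$ of $U$. The corresponding values of $E$ are $\pm\omega-1$, and one of them is at most $-1$. By Cauchy–Schwarz,

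$$
\|B_1\|^2\le\big(\tfrac14+\tfrac1{36}\big)\big(\tfrac{16}9+\tfrac49\big)=\tfrac{50}{81}<1 .
$$

The same bound holds for $B_2$ by scaling. The remaining terms are small:

- Equation (4) gives $q-q_1-q_2=O(\eta s+\eta^2\operatorname{sech}\eta\tau)$, so $[q-q_1-q_2]=O(\eta)$, while $[q_j]=O(1)$.
- The operators $\bar q_1Gq_2$ and $\bar q_2Gq_1$ have norm at most $\|\tau s\|\,\|q_2\|=O(\eta^{1/2})$.
- In $B_1B_2$, a factor $\sqrt s$ can be moved from $q_1$ onto $\bar q_2$. Equation (B1) then gives $\|B_1B_2\|=O(\eta)$.

Thus $1-B=(1-B_1)(1-B_2)+O(\eta^{1/2})$, and

$$
\|(1-B)^{-1}\|\le C\qquad\text{uniformly for small }\eta. \tag{B3}
$$

These estimates hold for all real $\omega$. So (B3) also holds on $L^2(\zeta>0,\tau>0)$, with $G$ the retarded propagator.

**General order.** Treat $U$ and $\bar U$ as independent, which makes $B$ complex-linear. It is compact, because $q$ decays exponentially and $|g_{E_m}|\le1/|k_m|\to0$.

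For this paragraph, rescale so that $K=1$. Then $E_m=m-\eta_2^2$ with $0<\eta_2^2\le\frac13$. A small complex change of $\eta$ changes all $k_m$ by uniformly small amounts, so $B$ is analytic near each $\eta\in(0,\frac12]$.

By the analytic Fredholm theorem [18], if $1-B$ is invertible at one point of a connected analytic family of compact operators, its inverse is meromorphic. By (B3), it fails to exist at only finitely many points of $(0,\frac12]$. The amplitude $a_1$ is meromorphic as well. It is nonzero for small $\eta$ by Eq. (13), proved below, so it has finitely many zeros in $(0,\frac12]$. Let $\Sigma$ be the union of these two finite sets. This gives statements 1 and 3.

**Geometric decay.** We use a Combes–Thomas argument [19]. Replace $\theta$ by $\theta+\lambda$ in $Q$ and $\bar Q$. The $\theta$-independent part of the denominator of Eq. (4) is at least $1+\eta^2$. Both functions are therefore analytic and exponentially localized for $|\operatorname{Im}\lambda|<\ln(1/\eta)$.

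The points of this strip where $1-B(\lambda)$ is not invertible form a discrete set. This set is invariant under real shifts of $\lambda$, which act unitarily, so it is empty. Hence $U$ and $F$ continue analytically to the strip, and

$$
\int_0^\infty(1+\tau)|F_m|\,d\tau\le C_r\,r^{|m|}\qquad(r>\eta). \tag{B4}
$$

Statement 2 follows from Eq. (9).

## Appendix C. The first line of a weakly oscillating molecule

**Removing a non-radiating part.** We use a substitution of the type introduced by Kodama [20]. Let $\rho=|q|^2$ and $\Phi=\int_0^\tau\rho$. Equation (3) and its continuity equation give

$$
\mathcal L(\tau q)=2q',\qquad \mathcal L(q\Phi)=2q\rho',\qquad \mathcal Lq'=-\tfrac43(\rho q)'.
$$

The function $W=w-\frac92q'-(3\Phi+\frac\tau2)q$ has the same outgoing amplitudes as $w$, and it solves

$$
\mathcal LW=S\equiv q'''+6\rho q'-q'.
$$

At fixed $\tau$, $Q$ is a power series in $x=\eta e^{-i\theta}$ and $\bar x$, starting with $Q=s+xT^2-\bar xs^2+\cdots$. Formally setting $\bar x=0$ gives

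$$
\bar Q=R\equiv\frac1{\cosh\tau+x},\qquad Q=x+(1-x^2)R .
$$

From $R''=R-3xR^2-2(1-x^2)R^3$, both $R$ and $Q$ solve $f'''+6QRf'-f'=0$. So $e^{-i\zeta}S$ contains no pure powers of $x$ or of $\bar x$. Its only term through order $\eta^2$ is proportional to $x\bar x$.

**Approximate solution.** For large $\tau$, $q$ approaches the soliton

$$
q_o=\eta e^{i\eta^2\zeta}b,\qquad b=\operatorname{sech}(\eta\tau-2\operatorname{artanh}\eta).
$$

By Eq. (4), $e^{-i\zeta}(q-q_o)$ is smooth in $(\eta,\theta,\tau)$ down to $\eta=0$, and each derivative is $O(e^{-a\tau})$ for every $a<1$. By Eq. (11), $h_2$ and $h_1-\tau-h_\infty$ decay in the same way, for some constant $h_\infty$. Set

$$
W_a=-\tfrac12e^{i\zeta}(x\,b\,h_1+\bar x\,h_2),\qquad f=\mathcal LW_a-S .
$$

Replacing $(q,h_1,h_2)$ by $(q_o,\tau+h_\infty,0)$ turns $f$ into

$$
-q_o'-(\eta^2-1)q_o'=O(\eta^4e^{-\eta\tau}).
$$

The rest of $f$ is smooth and uniformly localized, so we can expand it in $\eta$ at fixed $\theta$. Its first-order term vanishes by Eq. (11) with $n=1$. For the second order we use

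$$
|Q|^2=s^2+(s-2s^3)(x+\bar x)+\cdots,\qquad Q^2=s^2+2(s-s^3)x-2s^3\bar x+\cdots .
$$

The outcome, with a $\theta$-independent $f_0=O(e^{-\tau/2})$, is

$$
e^{-i\zeta}f=-\tfrac23(x^2\Gamma_1+\bar x^2\Gamma_2)+\eta^2f_0+O(\eta^3e^{-\tau/2}+\eta^4e^{-\eta\tau}). \tag{C1}
$$

**The remainder.** The function $X=W-W_a$ is the outgoing solution of $\mathcal LX=-f$. Take the weight $\varpi=e^{-\tau/4}+\eta e^{-\eta\tau/2}$, for which $[\varpi]=O(1)$. Equations (B1), (B3) and (C1) give

$$
\|\varpi X\|\le C\|f/\varpi\|=O(\eta^2).
$$

Both $|Q|^2$ and $Q^2$ differ from $s^2$ by $O(\eta s+\eta^2\operatorname{sech}^2\eta\tau)$. Divided by $\varpi$, this difference has norm $O(\eta^{1/2})$. Replacing both coefficients by $s^2$ therefore changes $\mathcal LX$ by $O(\eta^{5/2})$ in $L^1_\tau L^2_\theta$.

Write $X=e^{i\zeta}\sum_n X_ne^{-in\theta}$. The pair $(X_2,\bar X_{-2})$ satisfies Eq. (11) with $n=2K$ and right-hand side

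$$
\tfrac23\eta^2(\Gamma_1,\Gamma_2)+O_{L^1}(\eta^{5/2}).
$$

Also, $X_2\sim a_1e^{ik_1\tau}$ and $X_{-2}\to0$ at infinity. Multiply by the real homogeneous solution for $n=2K$ and integrate. That solution is uniformly bounded and tends to $(\varphi_1,\varphi_2)$ as $\eta\to0$, by the contraction estimates of Appendix D. The Wronskian at infinity gives

$$
\alpha|a_1|\,[1+o(1)]=\tfrac23\eta^2\,[\,|I|+o(1)].
$$

Together with the enclosure below, this proves Eq. (13).

## Appendix D. Enclosure of the constant $c$

**Trial functions.** Take

$$
\begin{aligned}
\tilde h_1&=\tau(1-\tfrac14s^2)+T(3.47+0.09s^2),\\
\tilde h_2&=T(0.75s-0.15s^2),\\
\tilde\varphi_1&=(1-0.07s^2)\sin\tau+(0.6+0.02s^2)T\cos\tau,\\
\tilde\varphi_2&=s^2(0.24\sin\tau-0.1\,T\cos\tau).
\end{aligned}
$$

They leave residuals $r_1,r_2$ (for $n=1$) and $r_3,r_4$ (for $n=2$) in Eq. (11):

$$
\begin{aligned}
3r_1&=s^2\big[\tau(1+3.5s^2)+T(-2.86+1.5s-3.18s^2)\big],\\
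3r_2&=\tau(2s^2-0.5s^4)+T(-2.25s+6.04s^2-10.5s^3+4.98s^4),\\
3r_3&=s^2\big[(1.1s^2-0.2)\sin\tau-(0.12+0.84s^2)T\cos\tau\big],\\
3r_4&=s^2\big[(0.8-1.7s^2)\sin\tau+(3.24s^2-1.68)T\cos\tau\big].
\end{aligned}
$$

Using $T^2=1-s^2$ and $Ts^j=-(s^j)'/j$, the required integrals reduce to $C_j(k)=\int_0^\infty s^j\cos k\tau\,d\tau$ and its $k$-derivatives. These are given by

$$
C_1=\frac{\pi}{2\cosh(\pi k/2)},\qquad C_2=\frac{\pi k}{2\sinh(\pi k/2)},\qquad C_{j+2}=\frac{j^2+k^2}{j(j+1)}C_j .
$$

Each residual is a sum of two terms, whose contributions are:

| Quantity | First term squared | Cross term | Second term squared | Sum |
|---|---|---|---|---|
| $\lVert 3r_1/s\rVert^2$ | 3.617431 | −7.212933 | 3.601016 | 0.00551 |
| $\lVert 3r_2\rVert^2$ | 0.665499 | −1.326947 | 0.688600 | 0.02715 |
| $\lVert 3r_3/s\rVert^2$ | 0.050918 | −0.098656 | 0.048161 | 0.00042 |
| $\lVert 3r_4\rVert^2$ | 0.026633 | −0.060727 | 0.046761 | 0.01267 |

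Thus $\|r_1/s\|<0.0248$, $\|r_2\|<0.055$, $\|r_3/s\|<0.0069$ and $\|r_4\|<0.0376$. In addition, $\int_0^\infty3r_1T\,d\tau=0.00052$.

For the trial functions, the integrand of $I$ is

$$
\begin{aligned}
&\tau\sin\tau\,(s-2.32s^3+0.4175s^5+0.025s^7)\\
&+T\sin\tau\,(3.47s+0.75s^2-7.2429s^3-0.6225s^4-0.4088s^5-0.3075s^6+0.0525s^7)\\
&+\tau T\cos\tau\,(0.6s-1.33s^3+0.355s^5-0.015s^7)\\
&+T^2\cos\tau\,(2.082s+0.45s^2-4.1306s^3-0.51s^4+0.204s^5+0.135s^6-0.0216s^7).
\end{aligned}
$$

Integrating line by line,

$$
\tilde I=0.31615+0.76429-0.29344-0.40238=0.3846 .
$$

**Closed channels.** Let $\delta h_j$ and $\delta\varphi_j$ denote exact minus trial functions. Normalize $\varphi$ by $\delta\varphi_1'(0)=0$.

Suppose that $(-\partial_\tau^2+\nu^2-\frac43s^2)f=r+\frac23s^2g$. By (B2), the quadratic form of this operator dominates both $\nu^2\|f\|^2$ and $\mu^2\|sf\|^2$. We may take $\mu^2=6.9$ for $\nu^2=2$ and $\mu^2=8.86$ for $\nu^2=3$. Hence

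$$
\max(\nu\|f\|,\ \mu\|sf\|)\le\frac{\|r\|}{\nu}+\frac{2\|sg\|}{3\mu}. \tag{D1}
$$

This applies to $(f,g)=(\delta h_2,\delta h_1)$ and to $(\delta\varphi_2,\delta\varphi_1)$.

**Threshold channel.** We have

$$
-\delta h_1''-\tfrac43s^2\delta h_1=s^2\big(r_1/s^2+\tfrac23\delta h_2\big).
$$

Expand in the odd Legendre polynomials of $T$, normalized with the weight $s^2$. Solving the equation divides the coefficient of degree $l$ by $l(l+1)-\frac43$. The derivative norm carries an extra factor $\sqrt{l(l+1)}$. The $l=1$ coefficient of $r_1/s^2$ is below $0.00031$. Separating $l=1$ from $l\ge3$ gives

$$
\|s\delta h_1\|\le0.0028+\|s\delta h_2\|,\qquad \|\delta h_1'\|\le0.0088+\sqrt2\,\|s\delta h_2\|.
$$

With (D1), this yields

$$
\|s\delta h_1\|\le0.0195,\qquad \|\delta h_1'\|\le0.0325,\qquad \|\delta h_2\|\le0.0311 .
$$

**Open channel.** Let $M$ be the supremum of $[\delta\varphi_1'^2+(1+\frac43s^2)\delta\varphi_1^2]^{1/2}$. Since $s$ decreases, the derivative of this square root is at most $|r_3|+\frac23s^2|\delta\varphi_2|$. Using $\|s\|=1$, we get

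$$
M\le\|r_3/s\|+\tfrac23\|s\delta\varphi_2\|.
$$

With (D1), $M\le0.0124$ and $\|s\delta\varphi_2\|\le0.0083$. It follows that $|\varphi_1|\le1.19$, $\|s\varphi_2\|\le0.2$ and $|\alpha-\sqrt{1.36}|\le0.0124$.

In both systems the feedback factor between the two channels is below $0.1$. The same estimates therefore give existence and uniqueness of the normalized exact solutions by contraction.

**Error in $I$.** The function $s''=s-2s^3$ changes sign once, at $s^2=\frac12$. Direct integration gives $\int|s''|=1$, $\int\tau|s''|<1.296$ and $\int T|s''|<0.61$. Hence $\int\sqrt\tau\,|s''|<1.14$.

From $0\le\tilde h_1\le\tau+3.56T$ and $0\le\tilde h_2\le0.75sT$, we obtain $\int|\tilde\Gamma_1|<3.66$ and $\|\tilde\Gamma_2/s\|<2.2$. Finally, $|\delta h_1|\le\sqrt\tau\,\|\delta h_1'\|$ and $\|s-s^3\|=5^{-1/2}$. Therefore

$$
\begin{aligned}
|I-\tilde I|\le{}&3.66M+2.2\|s\delta\varphi_2\|+1.19\big(1.14\|\delta h_1'\|+5^{-1/2}\|\delta h_2\|\big)\\
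&+0.2\big(\|\delta h_2\|+\|s\delta h_1\|\big)<0.135 .
\end{aligned}
$$

So $0.249<I<0.520$ and $1.153<\alpha<1.179$. This gives $0.14<c<0.31$.

## Appendix E. Build-up from a localized pulse

Let $w$ solve Eq. (6) with zero initial value. Denote the steady response by $w_\infty$ and its source in Eq. (8) by $F$. Let $w_r$ solve $(-i\partial_\zeta-\partial_\tau^2)w_r=F$ with zero initial value. With $G$ retarded and $Z=\bar q(w-w_\infty)$,

$$
w=w_r+GqJZ,\qquad (1-B)Z=\bar q(w_r-w_\infty). \tag{E1}
$$

For $\operatorname{Im}E>0$, the Laplace transform of $w_r-w_\infty$ is

$$
i\sum_m\frac{(g_E-g_{E_m})F_m}{E-E_m}.
$$

Equation (7) gives

$$
|g_E-g_{E_m}|\le\min\big(2\tau,\ \tau\sigma|E-E_m|/|k_m|\big).
$$

The $m$-th term is thus at most $C(1+\tau)\min(1,|E-E_m|^{-1})$ times the left side of (B4). By the Paley–Wiener theorem, $\bar q(w_r-w_\infty)$ is square integrable over $\zeta,\tau>0$. So is $Z$, by (B3) and uniqueness for the initial-value problem.

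By Kato's smoothing argument [21], (B1) implies $\sup_\zeta\|(GqJZ)(\zeta)\|\le C\|Z\|$. Hence $w-w_r$ stays bounded in $L^2$ and does not contribute to the limit (14).

The sine transform of $w_r$ is

$$
\sum_m\tilde F_m(k)\,\frac{e^{-iE_m\zeta}-e^{-ik^2\zeta}}{k^2-E_m},\qquad \tilde F_m(k)=\int_0^\infty F_m\sin k\tau\,d\tau .
$$

The terms with $m\le0$ stay bounded in $L^2$. Each other term has norm at most $C\sqrt\zeta\,\|F_m\|_{L^1}$, which is summable by (B4). The squared modulus of its fraction, divided by $\zeta$, tends to $2\pi\delta(k^2-k_m^2)$. Different terms concentrate at different points, so cross terms vanish in the limit.

Parseval's identity on the half-line then assigns to $k_m$ the rate

$$
\frac2\pi\cdot\frac{2\pi|\tilde F_m(k_m)|^2}{2k_m}=2k_m|a_m|^2 .
$$

The odd extension of $w$ has this rate at each of $\pm k_m$. Equation (5) now gives Eq. (14).

## Appendix F. Exclusion of periodic molecules

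Suppose Result 3 fails. Then there is a sequence of solutions along which $\epsilon$ and the left side of Eq. (16) tend to zero. We work on the whole $\tau$-axis. Write $\mathcal A=i\tilde K\partial_\theta-\kappa$ and $\mathcal Y=L^1_\tau L^2_\theta$.

**Uniform bounds.** The symbol of $D$ satisfies $d(k)\ge(|k|-1/\epsilon)^2/4$. So, at each $\theta$ and uniformly in $\epsilon$,

$$
\|\Psi\|_\infty\le C\|\Psi\|^{3/4}\|D\Psi\|^{1/4}.
$$

The equation $D\Psi=\mathcal A\Psi+\frac23|\Psi|^2\Psi$ then bounds $D\Psi$ in $L^2_{\theta,\tau}$. Since $\sum_n\int(1+n^2+d^2)^{-1}dk\le C$, the function $\Psi$ is bounded in $L^\infty$. By Eq. (16) it is also bounded in $L^2_\tau L^\infty_\theta$.

**Envelopes.** Choose a smooth even cutoff $\chi$ equal to 1 on $|p|\le\frac14$ and supported in $|p|\le\frac12$. Set

$$
u=\chi(\epsilon P)(e^{-i\tau/\epsilon}\Psi),\qquad v(\tau)=u(-\tau).
$$

Then $\|u-Q\|_*\to0$. The bound on $D\Psi$ gives $\|u''\|\le C$ and

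$$
\Psi=ue^{i\tau/\epsilon}+ve^{-i\tau/\epsilon}+O_{L^2}(\epsilon^2).
$$

The projected nonlinearity is

$$
\mathcal N\equiv\tfrac23\chi(\epsilon P)\big(e^{-i\tau/\epsilon}|\Psi|^2\Psi\big)=\tfrac23(|u|^2+2|v|^2)u+O_{\mathcal Y}(\epsilon^2). \tag{F1}
$$

To justify this, note first that terms containing the $L^2$ remainder are $O_{\mathcal Y}(\epsilon^2)$ by Hölder's inequality. Each cubic monomial in $u,v$ and their conjugates has its second derivative bounded in $\mathcal Y$, since $\|u'\|_{L^4}^2\le C\|u\|_\infty\|u''\|$. The multipliers $(1-\chi(p))/p^2$ and $\chi(p+j)/p^2$, for $j=\pm2,-4$, have integrable kernels. Removing the cutoff and dropping the oscillating monomials therefore costs $O(\epsilon^2)$.

The exact equation for $u$ is

$$
(P^2-\mathcal A)u=\mathcal N-\epsilon P\xi,\qquad \xi=\chi_1(\epsilon P)(\mathcal Au+\mathcal N).
$$

Here $\chi_1\in C_c^\infty$ equals $(1+p/4)/(1+p/2)^2$ on $|p|\le\frac12$. By Eqs. (16), (F1) and (3), $\xi\to-Q''$ in $\mathcal Y$.

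**Both radiation conditions.** Because $u$ is square integrable, we may invert $P^2-\mathcal A$ with either the outgoing resolvent $G^+$ or the incoming resolvent $G^-$. Write $u=u_e+i\epsilon Y$, with $u_e$ even and $Y$ odd. Taking odd parts gives

$$
\begin{gathered}
Y=G^\pm V_\epsilon Y+\partial_\tau G^\pm\xi_{\rm even}+O(\epsilon),\\
V_\epsilon f=\big(\tfrac43|u_e|^2+2|\epsilon Y|^2\big)f+\tfrac23u_e^2\bar f .
\end{gathered} \tag{F2}
$$

Consider Eq. (F2) in the space $\mathcal X$ of odd functions with norm $\sup_\tau(1+|\tau|)^{-1}\|f\|_{L^2_\theta}$.

Since $\|u-Q\|_*\to0$, the operators $V_\epsilon$ converge to $V=QJ\bar Q$ in norm from $\mathcal X$ to $(1+|\tau|)^{-1}\mathcal Y$. The kernels of $G^\pm$ differ from their limits by $o(1)(1+|\tau-\sigma|)$, uniformly in the harmonic, because no $E_m$ vanishes. The kernels of $\partial_\tau G^\pm$ are uniformly bounded. Thus the operators $G^\pm V_\epsilon$ converge in norm on $\mathcal X$, and the inhomogeneous terms converge in $\mathcal X$.

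The limit of $1-G^+V_\epsilon$ is invertible, because interchanging the factors $G^+QJ$ and $\bar Q$ turns it into $1-B$. Hence $Y$ converges to $e^{-i\zeta}w_\infty$. By Eq. (F2) with the lower sign, this limit is also incoming. Its $m=1$ harmonic must then approach both $a_1e^{ik_1\tau}$ and a multiple of $e^{-ik_1\tau}$. This forces $a_1=0$, contrary to Result 1.
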